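\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cost}{\operatorname{cost}}

\title[Positive recurrent excited random walks]{Excited random walk can be positive recurrent in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d$ we construct an i.i.d., elliptic and non-degenerate cookie environment on $\Z^d$ in which the excited random walk is positive recurrent. The walk spends a positive fraction of its time at every site, and this fraction decays exponentially with the distance from the starting point. The same holds for every finite mob of walkers under every scheduling. In particular, ellipticity and independence do not force transience in any dimension. We also determine how much ellipticity is compatible with positive recurrence: the $i$-th cookies can be bounded below by a multiple of $\kappa_i$ if and only if $\sum_i\kappa_i<\infty$. For $d\ge3$, unlike $d=1$, a large finite amount of noise per site already rules out positive recurrence.
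\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and notation}
An excited random walk chooses each step from a distribution that depends on its position and on the number of times it has been there. The first such walk was studied by Benjamini and Wilson \cite{BW}, and the general setting is due to Zerner \cite{Z05,Z06}. See \cite{KZ13} for a survey.

Let $\cE=\{\pm e_1,\dots,\pm e_d\}$. A \emph{cookie environment} $\om$ assigns to each $x\in\Z^d$ and $i\in\N=\{1,2,\dots\}$ a probability vector $\om(x,i,\cdot)$ on $\cE$, the $i$-th cookie at $x$. Under the \emph{quenched} measure $\PP_\om$, the $i$-th departure from $x$ is to $x+e$ with probability $\om(x,i,e)$, independently of all earlier steps. If $\om$ has law $P$, the \emph{annealed} measure is $\PP=\int\PP_\om\,dP(\om)$.

Following Amir and Orenshtein \cite{AO}, we also consider a \emph{$k$-mob}: $k$ walkers that start at the origin and share the cookies. A \emph{scheduling} specifies which walker moves at each step. It may depend on the past. The usual excited random walk is the case $k=1$. The \emph{local time} $L_t(x)$ is the number of departures from $x$ in the first $t$ steps, so that $\sum_xL_t(x)=t$. The \emph{range} is $R_t=\{x:L_t(x)>0\}$. We write $|x|$ for the $\ell^1$ norm and $B(r)=\{x\in\Z^d:|x|\le r\}$.

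We will refer to the following conditions on $P$.
\begin{align}
&\text{The stacks $\om(x,\cdot,\cdot)$, $x\in\Z^d$, are i.i.d.}\tag{IID}\\
&\text{$P$ is stationary and ergodic under the shifts of $\Z^d$.}\tag{SE}\\
&\text{$P$-a.s., $\om(x,i,e)>0$ for all $x,i,e$.}\tag{ELL}\\
&\text{For some $\kappa>0$, $P$-a.s., $\om(x,i,e)\ge\kappa$ for all $x,i,e$.}\tag{UEL}\\
&\text{$P$-a.s., $\textstyle\sum_i\om(x,i,e)=\infty$ for all $x,e$.}\tag{ND}
\end{align}
Under (IID) and (ELL) alone the walk may stay forever in a finite set \cite[Section 2]{KZ13}. The non-degeneracy condition (ND) excludes this.

The walk is \emph{recurrent} if $L_t(x)\to\infty$ for all $x$, and \emph{transient} if $\sup_tL_t(x)<\infty$ for all $x$. We call it \emph{positive recurrent} if
\[
\liminf_{t\to\infty}\frac{L_t(x)}{t}>0\qquad\text{for all }x\in\Z^d .
\]

\subsection{Motivation and main results}
On $\Z$ there are exact criteria for recurrence. For i.i.d.\ elliptic stacks with boundedly many biased cookies, the walk is transient exactly when the expected drift per site $\delta$ satisfies $|\delta|>1$ \cite{Z05,KZ08}, and a $k$-mob is transient exactly when $|\delta|>k$ \cite{AO}.

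In higher dimensions the known results for stationary environments point towards transience. For $d\ge2$ it holds under (IID) and (UEL) if all cookies have non-negative drift in a common direction and the expected total drift in that direction is positive \cite{Z06}; see also \cite{MPRV}. Recent results on balanced excited walks agree with P\'olya's theorem, giving recurrence in the plane \cite{Q1} and transience for $d\ge3$ \cite{Q2}. When $\om(x,i,e)$ does not depend on $i$ the model is a random walk in random environment. Transience for $d\ge3$ is then a question of Kalikow \cite{Ka}, which Sabot \cite{Sa} answered for Dirichlet laws. Walks excited towards the origin are recurrent in high dimensions \cite{BNPS}, but their cookies are told where the origin is.

It is therefore natural to ask whether (IID), (ELL) and (ND) imply transience for $d\ge3$, or at least for large $d$. We show that they do not. The walk can even be positive recurrent.

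\begin{theorem}[Positive recurrence in every dimension]\label{thm:main}
For every $d\ge1$ there is a measure $P$ satisfying (IID), (ELL) and (ND) with the following property. For every $k\ge1$ there are constants $c,C>0$ and an a.s.\ finite random variable $A\ge1$ such that $\PP$-a.s., for every scheduling of the $k$-mob and every $x\in\Z^d$,
\[
A^{-1}e^{-C|x|}\le\liminf_{t\to\infty}\frac{L_t(x)}t\le\sup_{t\ge1}\frac{L_t(x)}t\le Ae^{-c|x|},
\]
and $B(c\log t)\subset R_t\subset B(C\log t)$ for all large $t$.
\end{theorem}

An irreducible Markov chain in a stationary environment cannot be positive recurrent, since the maxima of its invariant distribution would form a finite, non-empty, stationary random set. In Theorem \ref{thm:main} the trap is made by the walk. For $P$-almost every $\om$, a walker started at any site stays concentrated around that site.

The same construction gives recurrent walks with polynomially growing range.

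\begin{theorem}[Polynomial growth]\label{thm:poly}
For every $d\ge1$ and $0<\alpha\le1/(d+1)$ there is a measure $P$ satisfying (IID), (ELL) and (ND) with the following property. For every $k\ge1$ there are $c,C>0$ such that $\PP$-a.s., for every scheduling, the $k$-mob is recurrent and $B(ct^\alpha)\subset R_t\subset B(Ct^\alpha)$ for all large $t$.
\end{theorem}

These environments are not uniformly elliptic: deep cookies are nearly deterministic. For positive recurrence this cannot be avoided. Define the \emph{noise} at $x$ by
\[
\nu(x)=\sum_{i\ge1}\nu(x,i),\qquad \nu(x,i)=\min_{e\in\cE}\om(x,i,e).
\]

\begin{theorem}[Exact criterion on the ellipticity]\label{thm:criterion}
Let $d\ge1$. If $P$ satisfies (SE) and $\nu(0)=\infty$ a.s., then for a single walker $L_t(0)/t\to0$ in $\PP$-probability. Consequently, for a sequence $(\kappa_i)$ of positive numbers the following are equivalent.
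\begin{enumerate}
\item $\sum_i\kappa_i<\infty$.
\item There are $c>0$ and $P$ satisfying (IID) and (ND), with $\om(x,i,e)\ge c\kappa_i$ for all $x,i,e$, such that the walk is a.s.\ positive recurrent.
\end{enumerate}
\end{theorem}

The dimension matters when one asks how large the finite noise may be.

\begin{theorem}[Large finite noise]\label{thm:finite}\leavevmode
\begin{enumerate}
\item There is $K_0<\infty$ such that if $d\ge3$, $P$ satisfies (SE) and (ND), and $\nu(0)\ge K_0$ a.s., then the walk is a.s.\ not positive recurrent.
\item If $d=1$, then for every $K<\infty$ there is $P$ satisfying (IID), (ELL) and (ND), with $\nu(0)\ge K$ a.s., such that the walk is a.s.\ positive recurrent.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:criterion} and \ref{thm:finite}(1) exclude positive recurrence only. We do not decide whether (IID) and (UEL) imply transience for $d\ge3$, a question that contains Kalikow's.

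The closest earlier work concerns rotor walks, whose stacks are deterministic and periodic. Angel and Holroyd \cite{AH12} constructed particular recurrent rotor configurations on $\Z^d$. Bou-Rabee and Peres \cite{BP} proved recurrence and a shape theorem for i.i.d.\ uniform rotors on $\Z^2$ with the clockwise order, and recurrence on graphs of maximal degree three. They bound the growth of the range by counting the vertices at which a path fails to be \emph{live}, a notion introduced in \cite{AH11}. We use this idea, and Lemma \ref{lem:descent} extends their estimate to stacks that are not periodic and contain errors. The other ingredients of Theorems \ref{thm:main} and \ref{thm:poly} are an ordering of the directions for which live paths are rare in every dimension, and rounds of growing length.

For the converse results we compare two sites by asking which of them is first to be left $n$ times. Positive recurrence forces this comparison to end in a tie for many pairs of sites. We show that ties are unlikely by turning one arrow at each site along a path. For $d\ge3$ the path is one of the unpredictable paths of Benjamini, Pemantle and Peres \cite{BPP}. The second moment computation which shows that the change is hard to detect comes from work on hidden trails \cite{ACHZ,BeP}. Such paths were used to connect two distant sites in \cite{AMMSS}.

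\subsection{Structure of the paper}
Section \ref{sec:arrows} contains two deterministic lemmas on arrow environments. In Section \ref{sec:layered} we build the environment and prove Theorems \ref{thm:main} and \ref{thm:poly}. In Section \ref{sec:ties} we bound the probability of a tie and deduce Theorem \ref{thm:criterion}. Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}. Section \ref{sec:remarks} contains remarks, an answer to the Master and Servant problem of \cite{AO}, and open problems.

\section{Combinatorial perspective: arrows and flows}\label{sec:arrows}

\subsection{Local times as flows}
As in \cite{HS,AO}, we sample all the steps in advance. An \emph{arrow environment} is a function $a:\Z^d\times\N\to\cE$, and the $i$-th departure from $x$ is to $x+a(x,i)$. We regard $\PP_\om$ as the law under which the arrows are independent and $a(x,i)$ has distribution $\om(x,i,\cdot)$. Put
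\[
N_{x,e}(n)=\#\{i\le n:a(x,i)=e\}.
\]
We call $a$ \emph{non-degenerate} if $N_{x,e}(n)\to\infty$ for all $x$ and $e$. Under (ND) this holds a.s. For the rest of this section $a$ is fixed.

An \emph{odometer} is a finitely supported function $u:\Z^d\to\{0,1,2,\dots\}$. Using the first $u(x)$ arrows at each site $x$ produces the antisymmetric flow
\[
J_u(x,x+e)=N_{x,e}(u(x))-N_{x+e,-e}(u(x+e)),
\]
with divergence
\begin{equation}\label{eq:div}
\dv_u(x)=\sum_{e}J_u(x,x+e)=u(x)-\sum_eN_{x+e,-e}(u(x+e)).
\end{equation}
We always have $\sum_x\dv_u(x)=0$. It follows from \eqref{eq:div} that
\begin{equation}\label{eq:mono}
\text{if $w\le u$ and $w(x)=u(x)$, then $\dv_w(x)\ge\dv_u(x)$.}
\end{equation}
The local time of a $k$-mob satisfies
\begin{equation}\label{eq:mobdiv}
\dv_{L_t}(x)=k\one_{\{x=0\}}-\#\{\text{walkers at $x$ at time $t$}\}.
\end{equation}

All paths in this paper are self-avoiding. A nearest neighbor path $(x_0,\dots,x_n)$ is \emph{$u$-positive} if $J_u(x_{i-1},x_i)>0$ for $1\le i\le n$.

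\begin{lemma}\label{lem:paths}
Let $u=L_t$ be the local time of a $k$-mob.
\begin{enumerate}
\item If a walker is at $y\ne0$ at time $t$, there is a $u$-positive path from $0$ to $y$.
\item If $x,y$ are neighbors and $J_u(x,y)>k$, there is a $u$-positive path from $y$ to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_z$ consist of $z$ and of all sites from which there is a $u$-positive path to $z$. This set is finite, and $J_u\ge0$ on every edge leaving it. The sum of $J_u$ over these edges equals $\sum_{v\in U_z}\dv_u(v)$.

In (1), if $0\notin U_y$, then this sum for $z=y$ is negative by \eqref{eq:mobdiv}, which is impossible. In (2), if $y\notin U_x$, then the sum for $z=x$ is at least $J_u(x,y)>k$, whereas by \eqref{eq:mobdiv} it is at most $k$.
\end{proof}

\subsection{Circulations and ties}
An odometer $u$ is a \emph{circulation} if $\dv_u\equiv0$. Let $\tau^x_n\le\infty$ be the time of the $n$-th return to $x$ of a single walker started at $x$. When $\tau^x_n<\infty$, let $u^x_n$ be the local time of this walker at time $\tau_n^x$. It is a circulation, with $u^x_n(x)=n$ and $\sum_yu^x_n(y)=\tau^x_n$.

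The next lemma collects the forms of the abelian property \cite{DF} that we need.

\begin{lemma}\label{lem:circ}\leavevmode
\begin{enumerate}
\item The pointwise maximum of two circulations is a circulation.
\item If $u$ is a circulation and $u(x)\ge n$, then $\tau^x_n<\infty$ and $u^x_n\le u$.
\item Let $x\ne y$. If two odometers $u,u'$ agree at $x$ and at $y$, and both have zero divergence at all other sites, then $\dv_u(x)=\dv_{u'}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:mono} the divergence of the maximum is non-positive everywhere, and it sums to zero.

(2) Let $L$ be the local time of the walker started at $x$. Suppose that for some $t<\tau^x_n$ we have $L_t\le u$ but not $L_{t+1}\le u$. The position $z$ of the walker at time $t$ satisfies $L_t(z)=u(z)$. If $z=x$ then $L_t(z)<n\le u(z)$, so $z\neq x$. Now \eqref{eq:mono} gives $-1=\dv_{L_t}(z)\ge\dv_u(z)=0$, a contradiction. Hence $L_t\le u$ up to time $\tau^x_n$, and this time is finite because $\sum_zu(z)<\infty$.

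(3) Let $w=\min(u,u')$. By \eqref{eq:mono}, $\dv_w\ge0$ outside $\{x,y\}$, while $\dv_w(x)\ge\dv_u(x)$ and $\dv_w(y)\ge\dv_{u'}(y)=-\dv_{u'}(x)$. Summing over all sites gives $0\ge\dv_u(x)-\dv_{u'}(x)$. Now exchange $u$ and $u'$.
\end{proof}

\begin{defi}\label{def:tie}
For $x\ne y$, $n\in\N$ and $f\in\Z$, let $F^f_n(x,y)$ be the set of arrow environments that admit an odometer $u$ with
\[
u(x)=u(y)=n,\qquad \dv_u=f\,(\one_{\{x\}}-\one_{\{y\}}).
\]
Such a $u$ is called a \emph{witness}. On $F^0_n(x,y)$ we say that $x$ and $y$ are \emph{tied} at level $n$.
\end{defi}

By Lemma \ref{lem:circ}(3), the events $F^f_n(x,y)$, $f\in\Z$, are pairwise disjoint.

\section{Probabilistic perspective: layered cookies}\label{sec:layered}

\subsection{The construction}
Fix positive integers $\ell_1,\ell_2,\dots$ and positive numbers $\eps_1,\eps_2,\dots$ with
\begin{equation}\label{eq:small}
\sum_i\eps_i\le\frac{\theta^{2d}}6,\qquad\text{where }\theta=\frac1{16d}.
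\end{equation}
Let $s(x)$, $x\in\Z^d$, be independent uniform signs. The \emph{order at $x$} is the following ordering of $\cE$:
\[
s(x)e_1,\ -s(x)e_1,\ s(x)e_2,\ -s(x)e_2,\ \dots,\ s(x)e_d,\ -s(x)e_d .
\]
The \emph{skeleton} $b(x,1),b(x,2),\dots$ at $x$ is a concatenation of \emph{rounds}. Round $m$ goes once through the order at $x$, repeating each direction $\ell_m$ times in a row. The \emph{layered environment} is
\begin{equation}\label{eq:env}
\om(x,i,e)=(1-\eps_i)\one_{\{b(x,i)=e\}}+\frac{\eps_i}{2d}.
\end{equation}
There are only two possible stacks, and (IID), (ELL) and (ND) all hold.

To sample the arrows, start from the skeleton and, independently for each $(x,i)$, replace $b(x,i)$ with probability $\eps_i$ by a uniform element of $\cE$. Let $D(x)$ be the number of replacements at $x$. The variables $D(x)$ are i.i.d.\ and independent of the signs. By \eqref{eq:small},
\begin{equation}\label{eq:D}
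\E\,\theta^{-2dD(x)}\le\exp\Big(\theta^{-2d}\sum_i\eps_i\Big)\le\frac65 .
\end{equation}
Writing $N^b$ for the arrow counts of the skeleton, we have
\begin{equation}\label{eq:counts}
|N_{x,e}(n)-N^b_{x,e}(n)|\le D(x)\qquad\text{for all }x,e,n.
\end{equation}

Let $\Lambda_0=0$ and $\Lambda_m=\ell_1+\dots+\ell_m$. For real $j\ge0$ put $\rho(j)=\min\{m\ge0:\Lambda_m\ge j\}$. This function is non-decreasing, and $\rho(j+1)\le\rho(j)+1$. At every site, the $j$-th skeleton arrow in any given direction belongs to round $\rho(j)$, and position $n$ of the stack belongs to round $\rho(n/2d)$. We define the \emph{height} of $x$ at time $t$ by $h_t(x)=\rho(L_t(x)/2d)$. Then $h_t(x)=0$ exactly when $L_t(x)=0$, and otherwise
\begin{equation}\label{eq:height}
2d\,\Lambda_{h_t(x)-1}<L_t(x)\le2d\,\Lambda_{h_t(x)}.
\end{equation}

\subsection{The cost of a path}
Let $\gamma=(x_0,\dots,x_n)$ be a path of length $|\gamma|=n\ge1$, with steps $f_i=x_i-x_{i-1}$.

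\begin{defi}
An internal vertex $x_i$ of $\gamma$ is \emph{blocked} if the backward direction $-f_i$ comes before the forward direction $f_{i+1}$ in the order at $x_i$. Set
\[
\cost(\gamma)=\#\{\text{blocked vertices of }\gamma\}-2\sum_{i=0}^nD(x_i).
\]
\end{defi}

Along a positive path the height drops by at least the cost.

\begin{lemma}\label{lem:descent}
If $u$ is an odometer and $\gamma=(x_0,\dots,x_n)$ is $u$-positive, then
\[
\rho\Big(\frac{u(x_n)+1}{2d}\Big)\le\rho\Big(\frac{u(x_0)}{2d}\Big)-\cost(\gamma).
\]
\end{lemma}

\begin{proof}
For $1\le i\le n$ let
\begin{equation}\label{eq:pq}
p_i=N^b_{x_{i-1},f_i}(u(x_{i-1})),\qquad q_i=N^b_{x_i,-f_i}(u(x_i))+1 .
\end{equation}
Since $J_u(x_{i-1},x_i)\ge1$, \eqref{eq:counts} gives $q_i\le p_i+D(x_{i-1})+D(x_i)$. Hence
\begin{equation}\label{eq:edge}
\rho(q_i)\le\rho(p_i)+D(x_{i-1})+D(x_i).
\end{equation}
We claim that for $1\le i<n$,
\begin{equation}\label{eq:vertex}
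\rho(p_{i+1})\le\rho(q_i)-\one_{\{x_i\text{ is blocked}\}} .
\end{equation}
This is clear if $p_{i+1}=0$, because $\rho(q_i)\ge1$. Otherwise consider the skeleton at $x_i$. Its $p_{i+1}$-th arrow in direction $f_{i+1}$ has position at most $u(x_i)$. Its $q_i$-th arrow in direction $-f_i$ has position greater than $u(x_i)$. So the first of these arrows precedes the second, and $\rho(p_{i+1})\le\rho(q_i)$. If they belong to the same round, then $f_{i+1}$ precedes $-f_i$ in the order at $x_i$, and $x_i$ is not blocked. This proves \eqref{eq:vertex}.

The same comparison of positions gives $\rho(p_1)\le\rho(u(x_0)/2d)$ and $\rho(q_n)\ge\rho((u(x_n)+1)/2d)$. Adding up \eqref{eq:edge} and \eqref{eq:vertex} finishes the proof.
\end{proof}

Next we show that long paths are expensive. A path that goes straight is blocked half of the time. A path that turns often must frequently turn to an axis of larger index, and such a turn is always blocked.

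\begin{lemma}\label{lem:cost}
There is $c_1=c_1(d)>0$ such that
\[
W(x)=\sup\big\{(c_1|\gamma|-\cost(\gamma))_+:\ \gamma\text{ is a path starting at }x\big\}
\]
has a finite exponential moment.
\end{lemma}

\begin{proof}
Fix a path $\gamma$ of length $n$. Call an internal vertex \emph{straight}, an \emph{up-turn} or a \emph{down-turn} according to whether the index of the axis of the next step is equal to, larger than or smaller than that of the previous step. Let $T_+$ and $T_-$ be the numbers of up-turns and down-turns, and let $S$ be the number of blocked straight vertices.

The index lies in $\{1,\dots,d\}$. It increases by at most $d-1$ at an up-turn and decreases by at least $1$ at a down-turn. Therefore $T_-\le(d-1)(T_++1)$. All up-turns are blocked, so
\[
d\cdot\cost(\gamma)\ge T_++T_-+S-d-2d\sum_{i=0}^nD(x_i).
\]
A straight vertex $x_i$ is blocked for exactly one of the two values of $s(x_i)$. The vertices of $\gamma$ are distinct, so independence and \eqref{eq:D} give
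\[
\E\,\theta^{\,d\cdot\cost(\gamma)}\le\theta^{-d}\Big(\frac65\Big)^{n+1}\theta^{\,T_++T_-}\Big(\frac{1+\theta}2\Big)^{n-1-T_+-T_-}.
\]
At each internal vertex there is one way to go straight and there are at most $2d-2$ ways to turn. Also $(1+\theta)/2+(2d-2)\theta\le5/8$. Summing over all paths of length $n$ from $x$, we get
\[
\sum_{|\gamma|=n}\E\,\theta^{\,d\cdot\cost(\gamma)}\le2d\,\theta^{-d}\Big(\frac65\Big)^{n+1}\Big(\frac58\Big)^{n-1}=C_d\Big(\frac34\Big)^n .
\]
Define $c_1$ by $\theta^{-dc_1}=5/4$. Then
\[
\E\,\theta^{-dW(x)}\le1+\sum_\gamma\E\,\theta^{\,d(\cost(\gamma)-c_1|\gamma|)}\le1+C_d\sum_{n\ge1}\Big(\frac{15}{16}\Big)^n<\infty.\qedhere
\]
\end{proof}

\subsection{The height profile and the proofs of Theorems \ref{thm:main} and \ref{thm:poly}}
The following estimate holds for every choice of the lengths $\ell_m$.

\begin{prop}\label{prop:profile}
For every $k\ge1$ there are a constant $C_1$ and an a.s.\ finite integer-valued random variable $W^*$ such that a.s., for every scheduling of the $k$-mob, every $t$ and every $y$,
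\[
h_t(0)-C_1|y|-W^*\ \le\ h_t(y)\ \le\ \big(h_t(0)-c_1|y|+W^*\big)_+ .
\]
\end{prop}

\begin{proof}
For the upper bound we may assume that $y\ne0$ and $L_t(y)>0$. Let $t'<t$ be the last time at which a walker leaves $y$. At time $t'$ this walker is at $y$, and $L_{t'}(y)+1=L_t(y)$. Lemma \ref{lem:paths}(1) provides an $L_{t'}$-positive path $\gamma$ from $0$ to $y$. By Lemma \ref{lem:descent},
\[
h_t(y)\le h_{t'}(0)-\cost(\gamma)\le h_t(0)-c_1|y|+W(0).
\]

For the lower bound we first compare neighbors $x$ and $y$, where $h_t(x)\ge1$. If $J_{L_t}(x,y)>k$, then Lemmas \ref{lem:paths}(2) and \ref{lem:descent} give $h_t(x)\le h_t(y)+W(y)$. If $J_{L_t}(x,y)\le k$, then \eqref{eq:counts} and \eqref{eq:height} give
\[
\Lambda_{h_t(x)-1}\le\Lambda_{h_t(y)}+k+D(x)+D(y),
\]
so that $h_t(x)\le h_t(y)+k+1+D(x)+D(y)$. Put $V=W+D+k+1$. We have shown that
\[
|h_t(x)-h_t(y)|\le V(x)+V(y)\qquad\text{for all neighbors }x,y .
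\]
Let $Q_r=[-r,r]^d\cap\Z^d$ for $r\in\N$. Morrey's inequality with exponent $d+1$, applied to the piecewise multilinear extension of $h_t$, yields
\[
\max_{y\in Q_r}|h_t(y)-h_t(0)|\le C'_d\,r\Big(\frac1{|Q_r|}\sum_{x\in Q_r}V(x)^{d+1}\Big)^{1/(d+1)} .
\]
The field $V$ does not depend on $t$ or on the scheduling. It is a factor of an i.i.d.\ field, and it has moments of all orders by \eqref{eq:D} and Lemma \ref{lem:cost}. By the ergodic theorem there are a constant $C_1$ and an a.s.\ finite $r_0$ such that the right side is at most $C_1r$ for all $r\ge r_0$. Take $W^*=\lceil W(0)+C_1r_0\rceil$.
\end{proof}

Write $H=h_t(0)$. The upper bound in Proposition \ref{prop:profile}, together with \eqref{eq:height}, gives
\begin{equation}\label{eq:time}
t=\sum_yL_t(y)\le2d\,\Lambda_{H+W^*}\,\big|B((H+W^*)/c_1)\big| .
\end{equation}
Hence $H\to\infty$ as $t\to\infty$. By the lower bound, $h_t(y)\to\infty$ for every $y$, so the mob is recurrent. Moreover, once $H\ge4W^*+4$,
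\begin{equation}\label{eq:range}
h_t\ge H/2\ \text{ on }B(H/4C_1),\qquad R_t\subset B(2H/c_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\beta=1/\alpha-d-1\ge0$ and $\ell_m=\lceil m^\beta\rceil$. Then $\Lambda_m$ is of order $m^{\beta+1}$. By \eqref{eq:height}, \eqref{eq:time} and \eqref{eq:range}, for all large $t$ the ratio $t/H^{d+\beta+1}$ lies between two positive deterministic constants. So $H$ is of order $t^\alpha$, and \eqref{eq:range} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell_m=2^m$, so that $\Lambda_m=2^{m+1}-2$. By \eqref{eq:height},
\[
2^{h_t(y)-1}\le L_t(y)\le4d\cdot2^{h_t(y)}\qquad\text{whenever }h_t(y)\ge1 .
\]
Proposition \ref{prop:profile} therefore gives $L_t(y)\le4d\cdot2^{H+W^*-c_1|y|}$ for all $y$. Summing over $y$ we find, for $t\ge1$ and a constant $C_2$,
\[
2^{H-1}\le L_t(0)\le t\le C_2\,2^{H+W^*}.
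\]
It follows that $L_t(y)/t\le8d\cdot2^{W^*-c_1|y|}$ for all $t\ge1$. As soon as $h_t(y)\ge1$ we also have $L_t(y)/t\ge C_2^{-1}2^{-2W^*-1-C_1|y|}$. Finally $H/\log_2t\to1$, and the statement about the range follows from \eqref{eq:range}.
\end{proof}

\section{Ties in noisy environments}\label{sec:ties}
From now on there is a single walker, and the cookie environment is general. We first show that short return times force many ties.

\begin{lemma}\label{lem:count}
Let $P$ be stationary, $v\in\Z^d\setminus\{0\}$ and $\eta\ge0$. Suppose that $\limsup_n\PP(F^0_n(0,jv))\le\eta$ for every $j\ge1$. Then for every $Q<\infty$,
\[
\limsup_{n\to\infty}\PP(\tau^0_n\le Qn)\le\sqrt\eta .
\]
\end{lemma}

\begin{proof}
Call $x$ a \emph{leader} if $\tau^x_n<\infty$ and $u^x_n(y)>n$ for at most $Q$ sites $y$. If $\tau^x_n\le Qn$ then $x$ is a leader. Let $\pi_n$ be the probability that $0$ is a leader, and let $Y$ be the number of leaders among $v,2v,\dots,rv$.

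Suppose that $x\ne y$ are leaders with $u^x_n(y)\le n$ and $u^y_n(x)\le n$. By Lemma \ref{lem:circ}(1), $\max(u^x_n,u^y_n)$ is a circulation. It equals $n$ at both $x$ and $y$, so these sites are tied at level $n$. Hence at most $2QY$ ordered pairs of distinct leaders among $v,\dots,rv$ are not tied, and
\[
(r\pi_n)^2\le\E Y^2\le(2Q+1)r+\sum_{1\le i\ne j\le r}\PP\big(F^0_n(iv,jv)\big).
\]
By stationarity, $\limsup_n\pi_n^2\le(2Q+1)/r+\eta$. Let $r\to\infty$.
\end{proof}

We now bound the probability of a tie in terms of the noise. We use paths in the lattice $2\Z^d$, whose edges join $z-e$ to $z+e$ for suitable $z\in\Z^d$ and $e\in\cE$. Such an edge is determined by its \emph{midpoint} $z$, which does not belong to $2\Z^d$. Let $|\gamma\cap\gamma'|$ be the number of undirected edges common to $\gamma$ and $\gamma'$.

\begin{prop}\label{prop:ties}
Let $K>0$, and let $\om$ satisfy $\nu(z)>K$ and $\sum_i\om(z,i,e)=\infty$ for all $z$ and $e$. Let $x\ne y$ belong to $2\Z^d$, and let $\mu$ be a probability measure on a finite set of paths from $x$ to $y$ in $2\Z^d$. Define $\Delta\ge0$ by
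\[
\Delta^2=\sum_{\gamma,\gamma'}\mu(\gamma)\mu(\gamma')\Big(1+\frac1K\Big)^{|\gamma\cap\gamma'|}-1 .
\]
Then for every $T\in\N$,
\[
\limsup_{n\to\infty}\PP_\om\big(F^0_n(x,y)\big)\le\frac1T+T\Delta .
\]
\end{prop}

\begin{proof}
Let $Z$ be the finite set of midpoints of all edges used by the paths in the support of $\mu$. Choose $m$ so that $\nu_m(z):=\sum_{i\le m}\nu(z,i)\ge K$ for all $z\in Z$.

\emph{Two modified environments.} Sample independently an arrow environment $a$ from $\PP_\om$, a path $\gamma$ from $\mu$, and for each $z\in Z$ an index $i(z)\le m$, equal to $i$ with probability $\nu(z,i)/\nu_m(z)$. Let $Z(\gamma)$ be the set of midpoints of $\gamma$. For $z\in Z(\gamma)$ let $e_\gamma(z)\in\cE$ be the direction in which $\gamma$ passes through $z$. Define $a^+$ and $a^-$ by replacing $a(z,i(z))$ with $e_\gamma(z)$ and with $-e_\gamma(z)$, respectively, for all $z\in Z(\gamma)$.

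The law of $a^\pm$ has density
\[
g^\pm=\sum_\gamma\mu(\gamma)\prod_{z\in Z(\gamma)}w_z(\pm e_\gamma(z))
\]
with respect to $\PP_\om$, where
\[
w_z(e)=\sum_{i\le m:\ \nu(z,i)>0}\frac{\nu(z,i)}{\nu_m(z)}\cdot\frac{\one_{\{a(z,i)=e\}}}{\om(z,i,e)} .
\]
Under $\PP_\om$ the variables $w_z(\cdot)$ at different sites are independent. Each $w_z(e)$ has mean $1$, and its variance is at most
\[
\sum_{i\le m:\ \nu(z,i)>0}\frac{\nu(z,i)^2}{\nu_m(z)^2\,\om(z,i,e)}\le\frac1{\nu_m(z)}\le\frac1K .
\]
By the Cauchy--Schwarz inequality, $w_z(e)w_z(e')$ has mean at most $1+1/K$ for all $e,e'$. Expanding the square shows that $g^\pm$ has variance at most $\Delta^2$. Consequently, the laws of $a^+$ and $a^-$ are both within total variation distance $\Delta/2$ of $\PP_\om$.

\emph{The modified arrows are used.} Let $G_n$ be the set of arrow environments in which every witness $u$ of any of the events $F^f_n(x,y)$ satisfies $u\ge m$ on $Z$. A witness equals $n$ at $x$ and $y$. By \eqref{eq:div} it satisfies $u(z+e)\ge N_{z,e}(u(z))$ whenever $z+e\notin\{x,y\}$. Apply this along a fixed path from $x$ to each site of $Z$. We obtain a lower bound for $u$ on $Z$ which does not depend on $u$ or $f$, and which tends to infinity with $n$ if the arrow environment is non-degenerate. Since $a^-$ is a.s.\ non-degenerate, the probability that $a^-\in G_n$ tends to $1$.

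\emph{The flux increases by one.} Suppose that $a^-\in F^f_n(x,y)\cap G_n$, with witness $u$. Keep $u$ fixed and pass from $a^-$ to $a^+$. For each edge of $\gamma$, one of the first $u(z)$ arrows at its midpoint $z$ is turned from the first endpoint of the edge to the second. This raises $\dv_u$ by $1$ at the first endpoint and lowers it by $1$ at the second. The changes cancel except at $x$ and $y$, so $a^+\in F^{f+1}_n(x,y)$.

Combining the three steps, for every $f$ we have
\[
\PP_\om(F^f_n(x,y))\le\PP_\om(F^{f+1}_n(x,y))+\Delta+o(1)\qquad\text{as }n\to\infty .
\]
Thus $\PP_\om(F^0_n(x,y))\le\PP_\om(F^f_n(x,y))+T\Delta+o(1)$ for $0\le f<T$. These $T$ events are disjoint, so averaging over $f$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\nu(0)=\infty$ a.s., then almost every $\om$ satisfies the assumptions of Proposition \ref{prop:ties} for every $K$. Fix $j$, and let $\mu$ be the point mass at the straight path from $0$ to $2je_1$. Then $\Delta^2=(1+1/K)^j-1$. Letting $K\to\infty$ and then $T\to\infty$ shows that $\PP_\om(F^0_n(0,2je_1))\to0$. By bounded convergence, Lemma \ref{lem:count} applies with $v=2e_1$ and $\eta=0$. Hence $\tau^0_n/n\to\infty$ in probability. Since $L_t(0)>\eps t$ implies $\tau^0_{\lfloor\eps t\rfloor}\le t$, we get $L_t(0)/t\to0$ in probability.

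This shows that (2) implies (1). Conversely, if $\sum_i\kappa_i<\infty$, take $\eps_i=2dc\,\kappa_i$ in \eqref{eq:env}, with $c$ so small that \eqref{eq:small} holds, and take $\ell_m=2^m$. The proof of Theorem \ref{thm:main} gives (2).
\end{proof}

\section{Large finite noise}\label{sec:finite}

\subsection{Dimension at least three}
When the noise is finite we need a bound on $\Delta$ that is uniform in the distance between $x$ and $y$. It comes from the following result.

\begin{theorem}[Benjamini, Pemantle and Peres \cite{BPP}]\label{thm:BPP}
There is a probability measure on infinite paths from the origin in $\Z^3$, with steps in $\{e_1,e_2,e_3\}$, such that the number of common edges of two independent samples has an exponentially decaying tail.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:finite}(1)]
Regard $\Z^3$ as a subset of $\Z^d$. After permuting the coordinates, we may assume that the first coordinate of the path in Theorem \ref{thm:BPP} tends to infinity with probability at least $1/3$. Fix $j\ge1$ and stop the path at its first visit to the plane $\{x_1=j\}$. Condition on the event that the plane is reached and that the stopped path belongs to a suitable finite set. This event can be chosen to have probability at least $1/6$. Continue the stopped path by its mirror image in the plane, traversed backwards. The result is a path from $0$ to $2je_1$. Multiplying it by $2$, we obtain a law $\mu_j$ on finitely many paths from $0$ to $4je_1$ in $2\Z^d$.

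The conditioning multiplies probabilities for pairs of paths by at most $36$, and the reflection doubles the number of common edges. So $|\gamma\cap\gamma'|$ has an exponential tail under $\mu_j\otimes\mu_j$, uniformly in $j$. We can therefore fix $K$ so that $\Delta\le1/64$ for all $j$. Put $K_0=K+1$.

Proposition \ref{prop:ties} with $T=8$ and Fatou's lemma give $\limsup_n\PP(F^0_n(0,4je_1))\le1/4$ for all $j$. By Lemma \ref{lem:count}, $\PP(\sup_n\tau^0_n/n\le Q)\le1/2$ for every $Q$. Hence the event
\[
\mathcal A=\Big\{\sup_n\tau^y_n/n<\infty\text{ for all }y\in\Z^d\Big\}
\]
has probability at most $1/2$. It is shift invariant. The arrow environment is ergodic under $\PP$, being a factor of the product of $P$ with an i.i.d.\ field. Thus $\PP(\mathcal A)=0$.

It remains to check that positive recurrence of the walk from $0$ implies $\mathcal A$. Since $L_{\tau^0_n}(0)=n$, it implies $\tau^0_n=O(n)$. It also implies that for each $y$ there is $c_y>0$ with $u^0_n(y)\ge c_y\tau_n^0\ge c_yn$ for all large $n$. By Lemma \ref{lem:circ}(2), $\tau^y_m\le\tau^0_{\lceil m/c_y\rceil}=O(m)$ for all large $m$, as required.
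\end{proof}

\subsection{Dimension one}

\begin{proof}[Proof of Theorem \ref{thm:finite}(2)]
We may assume that $K\in\N$. At each site place $2K$ fair cookies, followed by the layered stack \eqref{eq:env} with $\ell_m=K2^m$. Then $\nu(0)\ge K$. The symbols $s$, $N^b$, $D$ and $\rho$ refer to the layered part of the stack. Let $r(x)$ be the number of right arrows among the first $2K$ arrows at $x$, and put
\[
\xi(x)=\one_{\{r(x)+r(x+1)>2K\}}+D(x)+D(x+1)-\one_{\{s(x)=-1\}} .
\]
The variable $r(x)+r(x+1)$ is binomial with parameters $4K$ and $1/2$, so the first indicator has mean less than $1/2$. Choose $\sum_i\eps_i$ so small that $\E\xi(0)<0$. Define $G:\Z\to\Z$ by $G(0)=0$ and $G(x+1)-G(x)=\xi(x)$, and let
\[
M(x)=1+G(x)-\min_{z\le x}G(z).
\]
By the ergodic theorem, $G(x)/x\to\E\xi(0)$ as $|x|\to\infty$. Hence $M$ is a finite stationary sequence, $M(x)=o(x)$ as $x\to+\infty$, and $\PP(M(x)=1)>0$. Also $M(x+1)=\max\{1,M(x)+\xi(x)\}$.

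Call $x$ a \emph{gate} if $M(x)=1$, $s(x)=-1$ and $r(x)=D(x)=0$. The event $\{M(x)=1\}$ does not involve $s(x)$, and it is preserved when $r(x)$ and $D(x)$ are lowered. So $x$ is a gate with positive probability, and gates have positive density.

Suppose that the walker is at $y>0$ at time $t$. Let $u=(L_t-2K)_+$ and $H=\rho(u(0)/2)$. Define $p_x,q_x$ from $u$ by \eqref{eq:pq}, for the $L_t$-positive path $(0,1,\dots,y)$. Let $0\le x<y$. If $L_t(x+1)<2K$, then $q_{x+1}=1$. Otherwise positivity of the flow gives
\[
q_{x+1}\le p_{x+1}+\big(r(x)+r(x+1)-2K\big)+D(x)+D(x+1).
\]
The term in parentheses is at most $2K\le\min_m\ell_m$, so it raises $\rho$ by at most $1$, and only when it is positive. Inequality \eqref{eq:vertex} concerns the skeleton alone and remains valid, with $x$ blocked exactly when $s(x)=-1$. Therefore $\rho(q_{x+1})\le\max\{1,\rho(q_x)+\xi(x)\}$ for $1\le x<y$. Starting from $\rho(p_1)\le H$, we get by induction
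\begin{equation}\label{eq:oned}
\rho(q_x)\le\max\{H+1+G(x),\,M(x)\},\qquad1\le x\le y .
\end{equation}

Suppose that $1\le x<y$ is a gate and $H+G(x)\le0$. Then $\rho(q_x)=1$, so $p_{x+1}=0$ by \eqref{eq:vertex}. As $r(x)=D(x)=0$, no right arrow has been used at $x$, which is impossible. Since gates have positive density, it follows that $y\le A(H+1)$. Here and below $A,A',A''$ are a.s.\ finite and do not depend on $t$.

The next arrow at $y$ is one of the first $2K$ arrows or lies in a round numbered at most $\rho(q_y)$. Its position is therefore at most $4K\cdot2^{\rho(q_y)}$. Apply \eqref{eq:oned} at the last departure from each site, and recall that $H$ is non-decreasing in $t$. For all $t$ this gives
\[
\sum_{y>0}L_t(y)\le4K\sum_{0<y\le A(H+1)}\big(2^{H+1+G(y)}+2^{M(y)}\big)\le A'2^H .
\]
By symmetry the same holds on the negative half-line, and $L_t(0)\le4K\cdot2^H$. So $t\le A''2^H$. Hence $H\to\infty$, and $L_t(0)\ge2\Lambda_{H-1}$ gives $\liminf_tL_t(0)/t>0$.

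Finally, $N_{x,\pm1}(n)\ge n/4-O(1)$ as $n\to\infty$, and $L_t(x\pm1)\ge N_{x,\pm1}(L_t(x))-1$. By induction on $|x|$, every site has positive lower frequency.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

\subsection{Remarks}
\begin{enumerate}
\item Section \ref{sec:layered} never uses the law of the replacement arrows. The uniform law in \eqref{eq:env} may be replaced by any positive probability vector, for instance one whose mean is a positive multiple of $e_1$. Skeleton arrows have mean zero under $P$. So Theorems \ref{thm:main} and \ref{thm:poly} hold in environments where every cookie has strictly positive \emph{expected} drift in direction $e_1$.

\item In every layered environment the number of sites $y$ with $L_t(y)>L_t(0)$ stays bounded, by Proposition \ref{prop:profile}. The proof of Lemma \ref{lem:count} bounds the probability that the origin is a leader. So infinite noise also rules out the local time profiles behind Theorem \ref{thm:poly}.
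\end{enumerate}

\subsection{Master and Servant}
In layered environments the scheduling has little effect on the mob. In the opposite direction, the last problem of \cite{AO} asks whether, in a bounded environment on $\Z$ where one walker is recurrent, two walkers can be scheduled so that one of them escapes. A short example shows that they can.

\begin{prop}
On $\Z$, let the successive cookies at every site give probabilities $\frac12,1,0,1,0,\frac12,\frac12,\dots$ to a step to the right. A single walker is a.s.\ recurrent. There is a scheduling of two walkers, depending only on the past and moving each of them infinitely often, under which one of them a.s.\ tends to $+\infty$.
\end{prop}

\begin{proof}
We use the forward branching processes of \cite{KZ08}. Let $\psi_x(z)$ be the number of right arrows at $x$ before the $z$-th left arrow, with $\psi_x(0)=0$. If a walker tends to $+\infty$, its numbers $U_x$ of jumps from $x$ to $x+1$ satisfy $1\le U_{x+1}\le\psi_{x+1}(U_x)$ for all large $x$. So the Markov chain $z\mapsto\psi_x(z)$, started at some site from some value, never reaches $0$.

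For $z\ge1$ the mean of $\psi_x(z)$ is $z+1$ if the first arrow points right, and $z-1$ if it points left. The chain is therefore a non-negative martingale whose only absorbing state is $0$, and it dies out a.s. The number of left arrows before the $z$-th right arrow has mean $\frac12$, $1$, $\frac52$ for $z=1,2,3$, and mean $z$ for $z\ge4$. It is never constant, so the leftward chain also dies out. Thus a.s.\ no walker moving alone tends to $\pm\infty$, even after finitely many arrows have been removed. By non-degeneracy such a walker is recurrent.

Call the two walkers master and servant. Move the master until, for some $z\ge1$, it steps from $z-1$ to $z$ using the first arrow at $z-1$. We now have the following situation: the master is at $z$, no arrow at a site $\ge z$ has been used, one or two arrows have been used at $z-1$, and the servant is to the left of $z$.

Move the master. If it steps right, the same situation holds at $z+1$. Otherwise it is at $z-1$. If two arrows have been used there, move the servant until it uses the third, which points left. In either case the next arrows at $z-1$ and at $z$ both point right. Two more moves of the master reproduce the situation at $z+1$. Hence the master tends to $+\infty$. The servant moves whenever two consecutive new sites have first arrows pointing left, which happens infinitely often.
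\end{proof}

\subsection{Open problems}
The main remaining question is whether enough noise forces transience, and not only the failure of positive recurrence.

\begin{problem}
Let $d\ge3$ and assume (IID) and (ND). Is the walk transient whenever $\nu(0)$ is a.s.\ larger than a suitable constant? Is it transient at least when the cookies are uniformly elliptic and all but boundedly many of them are uniform?
\end{problem}

Theorem \ref{thm:finite} leaves out the plane.

\begin{problem}
Let $d=2$. Are there measures satisfying (IID) and (ND), with $\nu(0)\ge K$ a.s.\ for arbitrarily large $K$, for which the walk is positive recurrent?
\end{problem}

Lemma \ref{lem:cost} relies on all sites treating the axes in the same order.

\begin{problem}
Let $d\ge3$. Is there a measure satisfying (IID), (ELL) and (ND), invariant under all symmetries of $\Z^d$, for which the walk is recurrent?
\end{problem}

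\end{document}
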